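\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\newcommand{\cell}[1]{\langle #1\rangle}
\newcommand{\bc}{\mathbf{c}}
\numberwithin{equation}{section}

\begin{document}

\title{Global determinism of finite graphs and digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{125mm}
\noindent\textbf{ABSTRACT.}
The global of a digraph $G$ has the subsets of $G$ as its vertices, with an arc from $X$ to $Y$ when each vertex of $X$ has an out-neighbour in $Y$ and each vertex of $Y$ has an in-neighbour in $X$. That a finite graph can be recovered from its global was known for special classes, such as forests. We prove that any two finite digraphs with isomorphic globals are isomorphic. More generally, the finite relational structures of a given type are determined by their globals exactly when the type consists of unary symbols and at most one binary symbol.
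\end{minipage}
\end{center}

\section{Introduction}

An $r$-ary relation $R$ on a set $V$ induces a relation $R^+$ on the set $P(V)$ of all subsets of $V$: we put $(X_1,\dots,X_r)\in R^+$ if $X_1,\dots,X_r$ are the projections of some subset of $R$. For a unary relation $U$ this gives $U^+=P(U)$, and for a binary relation it gives
\[
X\,R^+\,Y \iff (\forall x\in X)(\exists y\in Y)\ xRy \ \text{ and }\ (\forall y\in Y)(\exists x\in X)\ xRy .
\]
Lifting every relation of a relational structure $G$ in this way yields its \emph{global} $P(G)$; see the surveys \cite{brink,bm2003}. A class of structures is \emph{globally determined} if, within that class, $P(G)\cong P(G')$ implies $G\cong G'$. The empty set forms a one-element component of $P(G)$, so it makes no difference to this notion whether it is admitted.

The problem of global determinism comes from the work of Tamura and Shafer \cite{ts} on semigroups. There the answer is negative in general \cite{mog}. It is positive for completely regular semigroups under the generalized continuum hypothesis \cite{yz}, and recent preprints give positive answers for inverse semigroups \cite{lt}, cancellative semigroups \cite{ltw} and monoids \cite{dl}.

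Less is known for graphs. Dr\'apal \cite{drapal} showed that finite monounary algebras, that is, finite digraphs with all out-degrees equal to one, are globally determined. Baumann, P\"oschel and Schmeichel \cite{bps} studied globals of graphs under the name of power graphs. Bo\v{s}njak and Madar\'asz \cite{bm2018} proved global determinism for finite forests and for the so-called CCB graphs. To our knowledge the problem has remained open for the class of all finite graphs, directed or undirected. We solve it here by showing that \emph{the class of all finite digraphs is globally determined}, even when unary relations are added (Theorem \ref{thm:main}). This covers finite graphs with or without loops and finite ordered sets. It also yields the full list of relational types whose finite structures are globally determined (Theorem \ref{thm:types}).

The singletons form a copy of $G$ in $P(G)$, but an isomorphism of globals need not respect this copy. For instance, let $G$ consist of two paths $s\to a_i\to b_i\to t$ $(i=1,2)$. Then $P(G)$ contains a third such path, $\{s\}\to\{a_1,a_2\}\to\{b_1,b_2\}\to\{t\}$, and the automorphisms of $P(G)$ permute the three paths arbitrarily. Yu and Zhao \cite{yz} met the same obstacle for completely regular semigroups, and the plan of our proof is taken from them. They first match the completely simple components. They then show that singletons can be lost only inside classes of interchangeable elements, and they correct the map on these classes by counting. We carry out these three steps repeatedly, on subgraphs of decreasing height which we call cells.

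We now fix notation. A \emph{digraph} $G=(V,R)$ is a finite set with a binary relation and a fixed finite list of unary relations, called \emph{colours}. Isomorphisms preserve each colour. Walks may traverse arcs in either direction, and components are taken with respect to such walks. The \emph{dual} of a statement is obtained by reversing all arcs. We write $P^*(X)=P(X)\setminus\{\emptyset\}$. Relations are composed from left to right, and $xR$, $XR$ denote the images of an element and of a set. The identities
\begin{equation}\label{eq:functor}
(RT)^+=R^+T^+,\qquad (R^{-1})^+=(R^+)^{-1}
\end{equation}
are standard: if $X\,(RT)^+\,Z$, then $XR\cap ZT^{-1}$ serves as an intermediate set.

The \emph{pattern} of a walk is the word over $\{+,-\}$ recording the directions of its steps. We write $x\,R_w\,y$ if some walk of pattern $w$ leads from $x$ to $y$, and $w^{-1}$ for the pattern of the reversed walk. By \eqref{eq:functor}, $(R^+)_w=(R_w)^+$.

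The global of a disjoint union is the direct product of the globals. Hence, as in \cite{drapal}, common components can be removed by means of the following result of Lov\'asz.

\begin{lem}[\cite{lovasz}]\label{lem:lovasz}
Let $A,B,C$ be finite relational structures of the same type. Suppose that $C$ has an element $e$ such that $(e,\dots,e)$ belongs to every relation of $C$. If $A\times C\cong B\times C$, then $A\cong B$.
\end{lem}

From now on $G=(V,R)$ and $G'=(V',R')$ are digraphs and $\psi\colon P(G)\to P(G')$ is an isomorphism. In Section 2 we show that the global of a connected relation determines its singletons up to twins. In Section 3 we introduce $n$-cells and describe those of $P(G)$. Among them are the principal ones, which for $n=0$ are the singletons. In Section 4 we prove that if $\psi$ matches the principal $(n+1)$-cells, then it can be corrected so as to match the principal $n$-cells. Section 5 starts this descent at a large $n$ and concludes the proof.

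\section{On the globals of connected relations}

Let $A$ and $B$ be nonempty finite sets. We view a relation $K\subseteq A\times B$ as a bipartite graph on disjoint copies of $A$ and $B$, and call $K$ \emph{connected} if this graph is. Every binary relation $T$ on a finite set is uniquely a union of connected relations with pairwise disjoint domains and pairwise disjoint ranges. We call them the \emph{pieces} of $T$. Let $\overline T$ be obtained by replacing each piece $K\subseteq A\times B$ by $A\times B$. Then
\begin{equation}\label{eq:closure}
\overline T=(TT^{-1})^mT\quad\text{for all sufficiently large } m.
\end{equation}
For a connected $K\subseteq A\times B$, let $K^*$ be the restriction of $K^+$ to $P^*(A)\times P^*(B)$. It is connected by \eqref{eq:functor} and \eqref{eq:closure}. Hence, if $K$ is a piece of $T$, then $K^*$ is a piece of $T^+$.

\begin{lem}\label{lem:nbhd}
Let $T$ be a binary relation and let $X,S$ be nonempty sets. Then $\{Y\mid X\,T^+\,Y\}=P^*(S)$ if and only if $xT=S$ for all $x\in X$.
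\end{lem}
\begin{proof}
Sufficiency is clear. Conversely, $X\,T^+\,\{s\}$ for all $s\in S$ gives $S\subseteq xT$ for all $x\in X$. In particular each $xT$ is nonempty, so $X\,T^+\,XT$ and therefore $XT\subseteq S$.
\end{proof}

Let $K$ be connected. We write $N(x)$ for the neighbourhood of a vertex of $K$, $N(X)=\bigcup_{x\in X}N(x)$, and $\deg X$ for the degree of $X$ in $K^*$. Two vertices are \emph{twins} if they have the same neighbourhood. A nonempty subset of a twin class is called \emph{uniform}. By Lemma \ref{lem:nbhd}, if $Q$ is a twin class of $K$, then $P^*(Q)$ is a twin class of $K^*$.

Uniform sets can be detected by their degrees. A numerical test of a similar kind is used for submonoids in \cite{dl}.

\begin{lem}\label{lem:degree}
Let $Y$ be adjacent in $K^*$ to a uniform set. Then $Y$ is uniform if and only if $1+\deg Y$ is a power of $2$.
\end{lem}
\begin{proof}
By hypothesis the elements of $Y$ have a common neighbour $x$. Put $m=|N(Y)|$. The neighbours of $Y$ are the subsets of $N(Y)$ that meet $N(y)$ for every $y\in Y$, and these include all subsets containing $x$. Thus $2^{m-1}<1+\deg Y\le 2^m$. Equality holds on the right exactly when $Y$ is adjacent to every member of $P^*(N(Y))$. By Lemma \ref{lem:nbhd}, this means that $Y$ is uniform.
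\end{proof}

\begin{thm}\label{thm:twins}
Let $K\subseteq A\times B$ and $K'\subseteq A'\times B'$ be connected, and let $\varphi\colon K^*\to K'^*$ be an isomorphism of bipartite graphs taking $P^*(A)$ to $P^*(A')$. Then there is a bijection $Q\mapsto Q'$ between the twin classes of $K$ and those of $K'$ such that $\varphi(P^*(Q))=P^*(Q')$.
\end{thm}
\begin{proof}
It suffices to prove that $\varphi$ takes uniform sets to uniform sets, since the same then holds for $\varphi^{-1}$. If one of $K,K'$ is a single edge, so is the other and there is nothing to prove. Assume that neither is.

We first find one uniform set with uniform image. A set $X\in P^*(A)$ has degree one if and only if no set $N(X)\setminus\{y\}$ with $y\in N(X)$ is adjacent to it. This says that for each $y\in N(X)$ there is $x\in X$ with $N(x)=\{y\}$. Let $L\subseteq B$ be the set of neighbours of vertices of degree one in $A$. It follows that $P^*(L)$ is the set of neighbours of vertices of degree one in $P^*(A)$. Put $W=L$ if $L\ne\emptyset$ and $W=A$ otherwise, and define $W'$ from $K'$ in the same way. Then $\varphi(P^*(W))=P^*(W')$. As $K$ is connected and is not a single edge, the least degree $\delta$ of a vertex of $W$ is at least $2$.

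Let $Y\in P^*(W)$ and $m=|N(Y)|\ge\delta$. Deleting fewer than $\delta$ elements from $N(Y)$ leaves a neighbour of $Y$, so
\[
\deg Y\ \ge\ \sum_{i<\delta}\binom mi\ \ge\ 2^\delta-1 .
\]
The second inequality is strict if $m>\delta$, because $\delta\ge2$. If $m=\delta$, then $Y$ is uniform. The value $2^\delta-1$ is attained by a singleton. Hence all members of $P^*(W)$ of least degree are uniform. The same is true in $P^*(W')$, so their images are uniform too.

Now suppose that $X$ and $\varphi(X)$ are uniform and that $Y$ is a uniform neighbour of $X$. Then $\varphi(Y)$ is uniform by Lemma \ref{lem:degree}. Finally, the uniform sets induce a connected subgraph of $K^*$, since each is adjacent to a singleton and the singletons form a copy of $K$. So every uniform set has a uniform image.
\end{proof}

\begin{prop}\label{prop:coherent}
Let $x\in V$ with $\psi(\{x\})\neq\emptyset$, and let $w$ be a word. If the sets $aR'_w$, $a\in\psi(\{x\})$, are nonempty and pairwise intersect, then they are all equal.
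\end{prop}
\begin{proof}
The map $\psi$ carries $(R_w)^+$ onto $(R'_w)^+$. By hypothesis $\psi(\{x\})$ is contained in the domain of a single piece $K'$ of $R'_w$. Hence $\{x\}$ is in the domain of $(R_w)^+$, so $x$ is in the domain of a piece $K$ of $R_w$, and $\psi$ maps the piece $K^*$ onto the piece $K'^*$. By Theorem \ref{thm:twins}, $\psi(\{x\})$ is uniform in $K'$.
\end{proof}

\section{On the cells of $P(G)$}

Let $G\times\mathbb Z$ have the vertices $(v,i)$, coloured like $v$, and the arcs $(u,i)\to(v,i+1)$ for $uRv$. We call $i$ the \emph{level} of $(v,i)$, and write $G[p,q]$ for the subgraph induced on the levels $p,\dots,q$. A subgraph is \emph{raised} or \emph{lowered} by adding a constant to all its levels.

For $n\ge0$, an \emph{$n$-cell} of $G$ is a component $c$ of $G[0,n]$ whose \emph{bottom} and \emph{top}
\[
b(c)=\{v\mid (v,0)\in c\},\qquad t(c)=\{v\mid (v,n)\in c\}
\]
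are both nonempty. Let $\mathcal C_n(G)$ be the set of $n$-cells, and put
\[
E_n=E_n(G)=\bigcup_{c\in\mathcal C_n(G)}b(c)\times t(c).
\]
The sets $b(c)\times t(c)$ are the pieces of $E_n$. The $0$-cells are the vertices, so $E_0$ is equality. The $1$-cells are the pieces of $R$. Put also
\[
U_1=R,\qquad U_n=E_{n-1}E_{n-2}^{-1}E_{n-1}\quad(n\ge2).
\]
For $n\ge1$, a \emph{crossing} of $G[0,n]$ is a walk from level $0$ to level $n$ whose inner vertices lie in $G[1,n-1]$.

Part (ii) below is a form of the well-known fact that oriented paths of equal height can be traversed simultaneously; compare \cite{hhmn}.

\begin{lem}\label{lem:words}
\begin{enumerate}
\item[(i)] For $n\ge1$, the ends of every crossing of $G[0,n]$ are related by $U_n$, and $E_n=\overline{U_n}$.
\item[(ii)] Given $n\ge0$ and finitely many digraphs, there is a word $w$ such that $R_w=E_n$ in each of them. Reading the letters as $\pm1$, we may require that $w$ has sum $n$ and all its partial sums in $[0,n]$.
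\end{enumerate}
\end{lem}
\begin{proof}
(i) The case $n=1$ is clear. Let $n\ge2$ and let $x,x_1,\dots,y_1,y$ be a crossing, with levels omitted. Deleting its last vertex, both its ends, or its first vertex shows that $xE_{n-1}y_1$, $x_1E_{n-2}y_1$ and $x_1E_{n-1}y$. Thus $xU_ny$.

Concatenating walks gives $U_n\subseteq E_n$, whence $\overline{U_n}\subseteq E_n$. Conversely, cut a walk in $G[0,n]$ from level $0$ to level $n$ at each visit to one of these two levels. Each part is a crossing, a reversed crossing, a walk in $G[0,n-1]$ with both ends on level $0$, or a walk in $G[1,n]$ with both ends on level $n$. Parts of the last two kinds are absorbed by the outer factors of $U_n$. So the ends of the walk are related by $(U_nU_n^{-1})^mU_n$ for some $m$.

(ii) Let $w_0$ be empty and $w_n=(u_nu_n^{-1})^mu_n$ with $m$ large, where $u_1=+$ and $u_n=w_{n-1}w_{n-2}^{-1}w_{n-1}$ for $n\ge2$. By (i), \eqref{eq:closure} and induction, $w_n$ has the required properties.
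\end{proof}

An \emph{entry} of a cell $c$ is a vertex of $b(c)$ that has an in-neighbour in $G$. An \emph{exit} is a vertex of $t(c)$ that has an out-neighbour in $G$. An $n$-cell $c$ with an exit is contained in a unique $(n+1)$-cell $c^{\uparrow}$. An $n$-cell $c$ with an entry, once raised by one level, is contained in a unique $(n+1)$-cell $c^{\downarrow}$. Every $(n+1)$-cell contains a crossing, so both partial maps
\begin{equation}\label{eq:updown}
{\uparrow},{\downarrow}\colon\ \mathcal C_n(G)\to\mathcal C_{n+1}(G)\quad\text{are surjective.}
\end{equation}

\begin{prop}\label{prop:cells}
There is a bijection $\bc\mapsto\cell{\bc}$ from the set of subsets of $\mathcal C_n(G)$ onto $\mathcal C_n(P(G))$ such that
\[
b(\cell{\bc})=\Bigl\{\,\bigcup_{c\in\bc}X_c \Bigm| X_c\in P^*(b(c))\Bigr\}.
\]
The top, the entries and the exits of $\cell{\bc}$ are obtained in the same way from those of the cells $c\in\bc$. Moreover $\cell{\bc}^{\uparrow}=\cell{\{c^{\uparrow}\mid c\in\bc\}}$ if $\cell{\bc}$ has an exit, and dually.
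\end{prop}
\begin{proof}
Lemma \ref{lem:words}(ii), applied to $G$ and $P(G)$, gives $E_n(P(G))=E_n(G)^+$. The pieces of $E_n(G)^+$ are precisely the products of the stated bottoms with the stated tops. A set has an in-neighbour in $P(G)$ if and only if each of its elements has one in $G$. This gives the entries, and dually the exits. The last assertion follows by comparing bottoms, since $b(c)\subseteq b(c^{\uparrow})$.
\end{proof}

We write $\cell c$ for $\cell{\{c\}}$ and call these cells of $P(G)$ \emph{principal}. We next show that every cell is a product of principal ones.

Fix $n$, and fix a word $w$ as in Lemma \ref{lem:words}(ii) for $P(G)$ and $P(G')$. Consider connected digraphs $L$ with the following data and properties. The vertices are divided into nonempty levels $0,\dots,n$, and each arc raises the level by one. Some vertices of level $0$ are marked as entries and some of level $n$ as exits. Each vertex of level $0$ is joined to each vertex of level $n$ by a walk of pattern $w$. The \emph{shape} $[L]$ is the class of $L$ under isomorphisms preserving levels and marks. Every $n$-cell of $P(G)$ or $P(G')$ has a shape, and $\psi$ preserves shapes.

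The \emph{levelwise product} of $L_1$ and $L_2$ consists of the pairs of vertices of equal level, with an arc, a colour or a mark present when it is present in both coordinates. Its levels $0$ and $n$ are completely joined by walks of pattern $w$, so they lie in one component. Let $[L_1][L_2]$ be the shape of this component. The shapes thus form a commutative monoid $M_n$, whose identity is the directed path carrying all colours and both marks.

Let $\widetilde w$ arise from $w$ by replacing each $+$ with ${+}{-}{+}$ and each $-$ with ${-}{+}{-}$. The \emph{weight} of $L$ is the number of walks of pattern $\widetilde w$ in $L$.

\begin{lem}\label{lem:shapes}
\begin{enumerate}
\item[(i)] $[\cell{\bc}]=\prod_{c\in\bc}[\cell c]$ for all $\bc\subseteq\mathcal C_n(G)$.
\item[(ii)] Weight is a homomorphism from $M_n$ to the multiplicative monoid of positive integers.
\item[(iii)] A shape of weight one is a directed path, and so is idempotent.
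\end{enumerate}
\end{lem}
\begin{proof}
(i) For $c\in\bc$, let $\widehat c$ consist of all $(X,i)$ with $\emptyset\ne X\times\{i\}\subseteq c$. This is a union of components of $P(G)[0,n]$, and its level $0$ lies in $\cell c$. Since the cells $c$ are distinct components of $G[0,n]$, taking unions identifies the levelwise product of the $\widehat c$ with a union of components of $P(G)[0,n]$, colours and marks included. The component containing level $0$ is $\cell{\bc}$.

(ii) A walk of pattern $\widetilde w$ must start on level $0$. So such walks in the product correspond to pairs of such walks in the factors. At least one exists, because the steps of a walk of pattern $w$ can be retraced.

(iii) Take a walk of pattern $w$ in $L$. To obtain a walk of pattern $\widetilde w$, we may replace a step $u\to v$ by any walk $u\to v'\leftarrow u\to v$ or $u\to v\leftarrow u'\to v$, and similarly for backward steps. If the weight is one, each traversed arc is therefore the only arc leaving its tail and the only arc entering its head. These arcs then form a directed path from level $0$ to level $n$ which is a component of $L$, hence all of $L$.
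\end{proof}

The counting step of our proof is the following.

\begin{prop}\label{prop:count}
A finite multiset $\{a_1,\dots,a_k\}$ of elements of $M_n$ is determined by the element $\prod_i(1+a_i)$ of the monoid algebra $\mathbb Q[M_n]$.
\end{prop}
\begin{proof}
Suppose that two multisets give the same element. The algebra is graded by weight. The part of weight one of this element is the product $u$ of the factors $1+a_i$ with $a_i$ of weight one.

The shapes of weight one form a semilattice, ordered by $e\ge f$ if $ef=f$. For each $f$ in it, the indicator function of $\{e\mid e\ge f\}$ is multiplicative. Its linear extension sends $u$ to $2^{\nu}$, where $\nu$ counts the $a_i$ of weight one with $a_i\ge f$. The two multisets therefore agree in weight one: otherwise a maximal $f$ at which their multiplicities differ would give two values of $\nu$. Note also that $u$ is invertible, since $(1+e)(1-e/2)=1$ for every idempotent $e$.

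Suppose that the multisets agree in all weights less than $s$, where $s>1$. Let $v$ be the common product of the factors belonging to these weights, and $v_s$ its part of weight $s$. The part of weight $s$ of the whole product is $v_s+u\sum a_i$, where the sum is over the $a_i$ of weight $s$. As $u$ is invertible, the multisets agree in weight $s$.
\end{proof}

\section{On the principal cells of $P(G)$}

In this section we assume that $\psi(\emptyset)=\emptyset$.

For a cell $c$ of any digraph, let $\In(c)$ be the set of all in-neighbours of its entries and $\Out(c)$ the set of all out-neighbours of its exits. We say that $c$ is \emph{lower uniform} if there is an arc from every vertex of $\In(c)$ to every entry. \emph{Upper uniform} is defined dually. A \emph{module} is a cell with both properties. Two modules in $\mathcal C_n(P(G))$ are \emph{parallel} if they have the same shape, the same set $\In$ and the same set $\Out$. Parallel classes will play the part of the classes of the congruences $\rho_\alpha$ in \cite{yz}.

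\begin{prop}\label{prop:swap}
Let $C_1,C_2\in\mathcal C_n(P(G))$ be distinct parallel modules. There is an automorphism of $P(G)$ which interchanges $C_1$ and $C_2$, maps every other $n$-cell to itself, and fixes every vertex not occurring in $C_1\cup C_2$.
\end{prop}
\begin{proof}
Put $A=\In(C_1)$ and $B=\Out(C_1)$. Let $I$ and $O$ be the sets of all entries and of all exits of the two cells. Then $A\times I$ and $O\times B$ consist of arcs. We begin with an observation.

\begin{quote}
$(\dagger)$ If an $n$-cell lowered by $\delta$ levels, $1\le\delta\le n$, meets $C_1\cup C_2$, then $A\neq\emptyset$ and the lowered cell contains $I\times\{0\}$.
\end{quote}
Indeed, walk in the lowered cell from a common vertex to level $-\delta$. The walk stays in $C_1\cup C_2$ until it first reaches level $-1$. It does so at a vertex of $A\times\{-1\}$, and this vertex is adjacent to all of $I\times\{0\}$.

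We claim that no vertex of $P(G)$ occurs in $C_1\cup C_2$ on two levels. Suppose that one occurs on levels $i$ and $i+\delta$, with $\delta\ge1$. Then $(\dagger)$ applies to the copy $F$ of $C_1$ or of $C_2$ lowered by $\delta$. As $A\ne\emptyset$, both cells have entries. For $j=1,2$, take a walk in $C_j$ from an entry to level $n$, and let $(u_j,n-\delta)\to(v_j,n-\delta+1)$ be its first step above level $n-\delta$. By $(\dagger)$ we have $(u_j,n-\delta)\in F$. So $u_1$ and $u_2$ are exits of one and the same module, and they have the same out-neighbours. The arc $(u_1,n-\delta)\to(v_2,n-\delta+1)$ then joins $C_1$ to $C_2$, a contradiction.

Let $W$ be the set of vertices occurring in $C_1\cup C_2$. By the claim, each of them has a well-defined cell and level. Choose an isomorphism $\theta\colon C_1\to C_2$ preserving levels and marks. Let $\pi$ act as $\theta$ on the vertices of $C_1$, as $\theta^{-1}$ on those of $C_2$, and trivially outside $W$. This involution preserves the colours, $I$ and $O$.

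Suppose that $a\in A\cap W$ has level $i$. If $i<n$, then the vertices of $I$ occur on level $i+1$ as well as on level $0$, which is impossible. So $a\in O$. Hence $I\subseteq B$, and therefore $O\subseteq A$. Thus $A\cap W$ is $\emptyset$ or $O$, and $\pi(A)=A$. Dually $\pi(B)=B$. Every arc with an end in $W$ comes from an arc of $C_1\cup C_2$ or lies in $(A\times I)\cup(O\times B)$. It follows that $\pi$ is an automorphism, and it interchanges $C_1$ and $C_2$.

Let $C$ be any other $n$-cell. If no vertex of $W$ occurs in $C$, then $\pi(C)=C$. Otherwise $C$ meets $C_1\cup C_2$ after being lowered or raised by some $\delta$ with $1\le\delta\le n$. By $(\dagger)$ or its dual, $C$ contains the nonempty $\pi$-invariant set $I\times\{\delta\}$ or $O\times\{n-\delta\}$, respectively. Again $\pi(C)=C$.
\end{proof}

We now show that only modules can lose or gain principality under $\psi$. In the next two results, $c$ is an $n$-cell of $G$ with an entry, and we suppose that
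\begin{equation}\label{eq:hyp}
\psi(\cell{c^{\downarrow}})\text{ is principal},\qquad \psi(\cell c)=\cell{\{d_1,\dots,d_k\}}
\end{equation}
with distinct $d_1,\dots,d_k$ and $k\ge2$. By Proposition \ref{prop:cells}, each $d_i$ has an entry and $d_1^{\downarrow}=\dots=d_k^{\downarrow}$.

\begin{lem}\label{lem:samein}
The sets $S_i=\In(d_i)$, $1\le i\le k$, are equal.
\end{lem}
\begin{proof}
All relations $E_j$ and $U_j$ in this proof are those of $G'$. Let $T$ be any product of such relations and their inverses. Take $x\in t(c)$. Then $\psi(\{x\})$ is contained in $\bigcup_i t(d_i)$ and meets each $t(d_i)$. For $a\in t(d_i)$ we have $aE_n^{-1}R'^{-1}T=S_iT$. By Lemma \ref{lem:words}(ii), $E_n^{-1}R'^{-1}T=R'_w$ for some word $w$. Proposition \ref{prop:coherent} therefore gives:
\begin{equation}\label{eq:coherent}
\text{if the sets $S_iT$ pairwise intersect, then they are equal.}
\end{equation}

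The sets $S_iE_{n+1}=t(d_i^{\downarrow})$ coincide. Let $j\le n+1$ be least such that the sets $S_iE_j$ pairwise intersect. If $j=0$, we are done by \eqref{eq:coherent}. Suppose that $j\ge1$ and put $U=U_j$.

Let $S_i^r$ be the image of $S_i$ under the product of the first $r$ terms of $U,U^{-1},U,\dots$. By Lemma \ref{lem:words}(i) and \eqref{eq:coherent}, there is $r\ge1$ for which $S_1^r,\dots,S_k^r$ are equal and nonempty. Assume $r\ge2$ and fix $i,l$. Some $y\in S_i^{r-2}$ has a neighbour in the bipartite graph of $U$. Then $y\in S_i^r=S_l^r$, so $y$ has a neighbour in $S_l^{r-1}$, and this neighbour also lies in $S_i^{r-1}$. By \eqref{eq:coherent}, the sets $S_i^{r-1}$ are again equal and nonempty. Descending to $r=1$, we obtain $S_1U=\dots=S_kU$.

Fix $i,l$ again, and let $D$ be $d_i$ raised by one level, a component of $G'[1,n+1]$. Start at a vertex of $S_i\times\{0\}$, step into $D$, and walk in $D$ until level $j$ is first reached, say at $(v,j)$. This is a crossing of $G'[0,j]$, so $v\in S_iU=S_lU$.

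If $j=1$, then $v$ is an entry of $d_i$ with an in-neighbour in $S_l$, and so $S_i\cap S_l\ne\emptyset$. If $j\ge2$, there are $s\in S_l$ and $y,z\in V'$ with
\[
s\,E_{j-1}\,y,\qquad z\,E_{j-2}\,y,\qquad z\,E_{j-1}\,v .
\]
The last two relations show that $(z,1)$ and $(y,j-1)$ belong to $D$. A walk in $G'[0,j-1]$ from $(y,j-1)$ to $(s,0)$ stays in $D$ until it first reaches level $0$, which it does at a vertex of $S_i\times\{0\}$. Hence $y\in S_iE_{j-1}\cap S_lE_{j-1}$. In both cases the sets $S_iE_{j-1}$ pairwise intersect, contrary to the choice of $j$.
\end{proof}

\begin{prop}\label{prop:module}
Under the assumptions \eqref{eq:hyp}, the cell $\cell c$ is lower uniform, and there are nonempty $S\subseteq V$ and $S'\subseteq V'$ with $\In(\cell c)=P^*(S)$ and $\In(\psi(\cell c))=P^*(S')$.
\end{prop}
\begin{proof}
Let $S'$ be the common value of the sets $\In(d_i)$. Let $X$ be the set of entries of $c$, let $Y_i$ be that of $d_i$, and put $Y=\bigcup_iY_i$. By Proposition \ref{prop:cells}, $\psi$ maps $P(X)$ onto
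\[
\mathcal Z=\{\emptyset\}\cup\{Z\subseteq Y\mid Z\cap Y_i\ne\emptyset\text{ for all } i\}.
\]

The ranges of the pieces of $R$ cut $X$ into nonempty blocks $X^1,\dots,X^m$. Likewise the ranges of the pieces of $R'$ cut $Y$ into nonempty blocks $Y^1,\dots,Y^{m'}$. Every $Y^j$ meets every $Y_i$: an in-neighbour of a vertex of $Y^j$ lies in $S'$, so it has an out-neighbour in $Y_i$, which belongs to $Y^j$.

For a set $J$ of indices, let $\alpha(J)$ count the members of $P(X)$, and $\beta(J)$ the members of $\mathcal Z$, that meet exactly the blocks indexed by $J$. These numbers are positive. By Proposition \ref{prop:cells} for $1$-cells, they are the sizes of the parts into which the tops of the $1$-cells of the two globals cut $P(X)$ and $\mathcal Z$. Hence $m=m'$, and $\alpha$ and $\beta$ take the same values with the same multiplicities.

Put $J_0=\{1,\dots,m\}$. Taking unions shows that
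\begin{equation}\label{eq:super}
\alpha(J)\,\alpha(J_0\setminus J)=\alpha(J_0),\qquad \beta(J)\,\beta(J_0\setminus J)\le\beta(J_0).
\end{equation}
So $\alpha(J_0)=\beta(J_0)$, these being the largest values. If $\emptyset\ne J\ne J_0$, the inequality in \eqref{eq:super} is strict. Indeed, the set
\[
\bigcup_{j\in J}(Y^j\cap Y_1)\ \cup\bigcup_{j\in J_0\setminus J}(Y^j\setminus Y_1)
\]
is counted by $\beta(J_0)$, but its part in the blocks indexed by $J$ misses $Y_2$. Multiplying \eqref{eq:super} over all $J$ would thus give $\prod_J\beta(J)^2<\prod_J\alpha(J)^2$ if $m\ge2$. Therefore $m=1$.

So $X$ lies in the range of one piece $K$ of $R$, the set $Y$ lies in the range of one piece $K'$ of $R'$, and $\psi$ maps $K^*$ onto $K'^*$. Let $Q\mapsto Q'$ be the bijection of Theorem \ref{thm:twins} between the twin classes in these ranges, and define
\[
f\colon P(X)\to\mathcal Z,\qquad f(Z)=\bigcup_Q\psi(Z\cap Q).
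\]
Since $f(Z)\cap Q'=\psi(Z\cap Q)$, the map $f$ is injective. As $|P(X)|=|\mathcal Z|$, it is bijective. Consequently $\mathcal Z$ is closed under intersection with each $Q'$.

A set $\{y_1,\dots,y_k\}$ with $y_i\in Y_i$ is a minimal nonempty member of $\mathcal Z$, so it lies in a single twin class. Since $k\ge2$, the whole of $Y$ lies in one twin class, that is, $yR'^{-1}=S'$ for all $y\in Y$. By Lemma \ref{lem:nbhd}, every entry of $\psi(\cell c)$ has $P^*(S')$ as its set of in-neighbours. Hence $\cell c$ is lower uniform too. For $x\in X$ the singleton $\{x\}$ is an entry of $\cell c$, so $\In(\cell c)=P^*(xR^{-1})$.
\end{proof}

Let $\Delta$ be a union of components of $P(G)$. We say that $\psi$ is \emph{$n$-faithful on $\Delta$} if, for each $n$-cell $C$ of $\Delta$, the cell $\psi(C)$ is principal exactly when $C$ is.

\begin{thm}\label{thm:descent}
Let $\Delta$ be either $P(G)$ or a component of $P(G)$ that has an $(n+1)$-cell. If $\psi$ is $(n+1)$-faithful on $\Delta$, then $P(G)$ has an automorphism $\pi$ with $\pi(\Delta)=\Delta$ and $\pi(\emptyset)=\emptyset$ such that $\psi\circ\pi$ is $n$-faithful on $\Delta$.
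\end{thm}
\begin{proof}
Let $\mathcal A$ be the set of principal $n$-cells of $\Delta$, and $\mathcal B$ the set of $n$-cells of $\Delta$ with principal image. Let $C$ belong to exactly one of $\mathcal A$ and $\mathcal B$. Neither $C$ nor $\psi(C)$ is $\cell\emptyset$. Apply Proposition \ref{prop:module} and its dual, to $\psi$ if $C\in\mathcal A$ and to $\psi^{-1}$ if $C\in\mathcal B$. They show that $C$ is a module. They also show that if $C$ has an entry, then $\In(C)=P^*(S)$ and $\In(\psi(C))=P^*(S')$ for some nonempty $S,S'$, and dually for exits.

Let $\Omega$ consist of the $n$-cells $F\ne\cell\emptyset$ of $P(G)$ that satisfy the following conditions:
\begin{enumerate}
\item[(a)] if $C$ has an entry, then $F$ is lower uniform and $\In(F)=\In(C)$;
\item[(b)] if $C$ has an exit, then $F$ is upper uniform and $\Out(F)=\Out(C)$.
\end{enumerate}
Let $\bc\ne\emptyset$ and suppose that $C$ has an entry. By Proposition \ref{prop:cells} and Lemma \ref{lem:nbhd}, $\cell{\bc}$ satisfies (a) if and only if every $c\in\bc$ has an entry and $xR^{-1}=S$ for all entries $x$ of all these cells. The dual holds for (b). Thus in every case $\cell{\bc}\in\Omega$ if and only if $\cell c\in\Omega$ for all $c\in\bc$. The same reasoning in $G'$ applies to $\psi(\Omega)$. By Lemma \ref{lem:shapes}(i),
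\[
\prod_{\substack{F\in\Omega\\ F\text{ principal}}}(1+[F])\ =\ 1+\sum_{F\in\Omega}[F]\ =\prod_{\substack{F\in\Omega\\ \psi(F)\text{ principal}}}(1+[F]).
\]
By Proposition \ref{prop:count}, the shape $[C]$ occurs equally often in the two products.

The members of $\Omega$ of shape $[C]$ are exactly the modules parallel to $C$. We check that they all lie in $\Delta$, which needs proof only when $\Delta$ is a component with an $(n+1)$-cell. If $C$ had neither an entry nor an exit, it would be a component of $\Delta\times\mathbb Z$. Since $\Delta$ is connected, all components of $\Delta\times\mathbb Z$ would be raised or lowered copies of $C$, and $\Delta$ would have no $(n+1)$-cell. So $\In(C)$ or $\Out(C)$ is nonempty, and it connects $C$ with every parallel module.

We conclude that $\mathcal A\setminus\mathcal B$ and $\mathcal B\setminus\mathcal A$ consist of modules and have equally many members in each parallel class. Pair them off within these classes, and let $\pi$ be the product of the automorphisms that Proposition \ref{prop:swap} gives for the pairs. Then $\pi(\Delta)=\Delta$, $\pi(\emptyset)=\emptyset$ and $\pi(\mathcal A)=\mathcal B$, as required.
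\end{proof}

\section{Global determinism of finite digraphs}

To start the descent we must first dispose of one kind of component. A \emph{cyclic component} of a digraph is a component in which all in-degrees and out-degrees are equal to one. Let $V_0$ and $V_0'$ be the sets of vertices in the cyclic components of $G$ and $G'$.

\begin{lem}\label{lem:cyclic}
A set $X$ lies in a cyclic component of $P(G)$ if and only if $X\subseteq V_0$.
\end{lem}
\begin{proof}
Sufficiency is clear. Let $X_0\to X_1\to\dots\to X_p=X_0$ be a cyclic component of $P(G)$. Then $X_{i+1}=X_iR$ and $X_i=X_{i+1}R^{-1}$. For $y\in X_{i+1}$, the set $X_{i+1}\setminus\{y\}$ is not an out-neighbour of $X_i$, so $xR=\{y\}$ for some $x\in X_i$. Hence $|X_i|\ge|X_{i+1}|$, and all these sizes are equal. The arcs leaving $X_i$ therefore form a bijection onto $X_{i+1}$, and no other arc enters $X_{i+1}$. Thus $\bigcup_iX_i\subseteq V_0$.
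\end{proof}

Without colours, the next result follows from Lemma \ref{lem:cyclic} and Dr\'apal's theorem \cite{drapal}.

\begin{prop}\label{prop:cyclic}
If $V_0$ or $V_0'$ is nonempty, then some cyclic component of $G$ is isomorphic to a cyclic component of $G'$.
\end{prop}
\begin{proof}
In a cyclic component of any digraph, let $\sigma$ send each vertex to its out-neighbour. The \emph{colour sequence} of such a vertex $x$ assigns to $i\in\mathbb Z$ the set of colours of $\sigma^i(x)$. Order these sequences by termwise inclusion. Choose a maximal sequence $\gamma$ among those of the vertices in $V_0$ and $V_0'$, and let $p$ be its least period. Let $X\subseteq V_0$ and $X'\subseteq V_0'$ be the sets of vertices with sequence $\gamma$. They are invariant under $\tau=\sigma^p$, and at least one of them is nonempty.

By Lemma \ref{lem:cyclic} and maximality, $P(X)$ consists of those vertices in cyclic components of $P(G)$ whose sequence is at least $\gamma$. The same holds for $P(X')$. So $\psi$ maps $P(X)$ onto $P(X')$, and it commutes with $\tau$. If the cycles of $\tau$ on $X$ have lengths $l_1,\dots,l_r$, then $\tau^k$ fixes $2^{g(k)}$ subsets of $X$, where
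\[
g(k)=\sum_i\gcd(k,l_i)=\sum_{d\mid k}\phi(d)\,\bigl|\{i : d\text{ divides } l_i\}\bigr|
\]
and $\phi$ is Euler's function. By M\"obius inversion, $g$ determines how many $l_i$ are divisible by each $d$. By downward induction on $d$, it determines how many are equal to $d$. Hence $\tau$ has the same cycle type on $X$ and on $X'$. Take $x\in X$ and $x'\in X'$ in $\tau$-cycles of the same length $l$. Their components are directed cycles of length $pl$ with the same colour sequence, so they are isomorphic.
\end{proof}

\begin{thm}\label{thm:main}
Finite digraphs with isomorphic globals are isomorphic. Loops and any finite number of colours are allowed.
\end{thm}
\begin{proof}
Clearly $|V|=|V'|$. We use induction on this number, the case $V=\emptyset$ being trivial. It is enough to find a component $H$ of $G$ isomorphic to a component $H'$ of $G'$. For then
\[
P(G\setminus H)\times P(H)\cong P(G'\setminus H')\times P(H).
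\]
Lemma \ref{lem:lovasz}, with $e=\emptyset$, gives $P(G\setminus H)\cong P(G'\setminus H')$, and the induction hypothesis applies.

By Proposition \ref{prop:cyclic} we may assume that $V_0=V_0'=\emptyset$. Then $\psi(\emptyset)=\emptyset$ by Lemma \ref{lem:cyclic}. By \eqref{eq:updown}, the numbers $|\mathcal C_n(G)|$ and $|\mathcal C_n(G')|$ do not increase with $n$, and by Proposition \ref{prop:cells} they are equal to each other. Choose $N\ge|V|$ such that they are constant for $n\ge N$. For such $n$ the maps $\uparrow$ and $\downarrow$ are everywhere defined and bijective, both in $G$ and in $G'$. We now find a set $\Delta$ on which $\psi$ is $N$-faithful.

\emph{Case 1: $\mathcal C_N(G)=\emptyset$.} The only $N$-cell of either global is $\cell\emptyset$. So $\psi$ is $N$-faithful on $\Delta=P(G)$.

\emph{Case 2: $\mathcal C_N(G)\ne\emptyset$.} Suppose that a principal $N$-cell $\cell c$ has weight one. It contains a copy of $c$, so by Lemma \ref{lem:shapes}(iii) $c$ is a directed path $(v_0,0)\to\dots\to(v_N,N)$. In $G$, the vertex $v_i$ has out-degree one for $i<N$ and in-degree one for $i>0$. Since $N\ge|V|$, two of the $v_i$ coincide, and this produces a cyclic component, a contradiction. Thus all principal $N$-cells of $P(G)$, and likewise of $P(G')$, have weight at least two.

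Let $C$ have least weight among the $N$-cells of $P(G)$ other than $\cell\emptyset$. By Lemma \ref{lem:shapes}(i) and (ii), both $C$ and $\psi(C)$ are principal. Let $\Delta$ be the component of $P(G)$ in which $C$ lies, and let $F$ be any $N$-cell of $\Delta$. As $\Delta$ is connected, suitably raised copies of $C$ and $F$ lie in one component of $\Delta[0,m]$ for some $m\ge N$. This component is an $m$-cell, obtained from each of $C$ and $F$ by a sequence of the operations $\uparrow$ and $\downarrow$. By Proposition \ref{prop:cells} and the choice of $N$, these operations are always defined and do not change the size of $\bc$ in $\cell{\bc}$. Hence $F$ is principal. In the same way all $N$-cells of $\psi(\Delta)$ are principal. So $\psi$ is $N$-faithful on $\Delta$. By \eqref{eq:updown}, $\Delta$ has $n$-cells for all $n\le N$.

In both cases we apply Theorem \ref{thm:descent} for $n=N-1,\dots,0$ in turn, and obtain an isomorphism $\eta\colon P(G)\to P(G')$ that is $0$-faithful on $\Delta$. It maps the singletons in $\Delta$ onto the singletons in $\eta(\Delta)$. The former induce a copy of a nonempty union of components of $G$, and the latter a copy of a union of components of $G'$. So $G$ and $G'$ have a component in common, up to isomorphism.
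\end{proof}

No larger type has this property. The counterexample below rests on a classical pair of permutation representations with the same character, and we claim no novelty for it; compare the work on unary algebras in \cite{drapal}.

\begin{thm}\label{thm:types}
The class of all finite structures of a given finite relational type, with positive arities, is globally determined if and only if the type has at most one binary symbol and no symbol of higher arity.
\end{thm}
\begin{proof}
Sufficiency is Theorem \ref{thm:main}. If there is no binary symbol, we first adjoin the equality relation, whose lift is equality.

For necessity, let the Klein four-group, generated by $\sigma$ and $\tau$, act on two six-element sets. The set $A$ is the union of a regular orbit and two fixed points. The set $B$ is the union of three orbits of size two with distinct stabilizers. A subgroup of order $1$, $2$ or $4$ has respectively $6$, $4$ or $3$ orbits on each of $A$ and $B$. So it fixes equally many elements of $P(A)$ and of $P(B)$. An action of a finite group on a finite set is determined by the numbers of fixed points of all subgroups \cite{burnside}. Hence there is an equivariant bijection $P(A)\to P(B)$, although there is none from $A$ to $B$.

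On both sets, interpret either two binary symbols as the graphs of $\sigma$ and $\tau$, or one symbol of arity at least three as the set of all tuples $(\sigma x,\tau x,x,\dots,x)$. Interpret every other symbol as the set of constant tuples. The lifted relations are given by the same formulas on subsets. The two structures therefore have isomorphic globals, but they are not isomorphic.
\end{proof}

\begin{rem}
Finiteness is needed even for simple graphs. Let $H$ be a graph of infinite cardinality $\kappa$ without isolated vertices. Adding one or two isolated vertices to $H$ gives two nonisomorphic graphs, and the global of each is $P(H)$ together with $2^\kappa$ isolated vertices.
\end{rem}

\end{document}
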